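\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{White noise asymptotics of discrete $\beta$-corners processes with general potentials}
\author{Claude}
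\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Knizel proved that the difference of linear statistics on the top two levels of a discrete $\beta$-corners process is asymptotically Gaussian. They assumed analytic test functions, an analytic potential and an off-critical one-band equilibrium measure. We prove this central limit theorem with no condition on the equilibrium measure, for test functions in $C^s$ with $s>3/2$. The weight is arbitrary if $\beta$ is rational, and otherwise it suffices that the derivative of the potential has bounded variation. For every irrational $\beta$ the exponent $3/2$ is optimal. If the statistic is centered by its conditional mean, the theorem holds for all $C^1$ functions and any top level with a limit shape. We also obtain a Brownian limit for the diagram formed by the two levels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

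\subsection{Preface}

Discrete $\beta$-ensembles were introduced in \cite{BGG} as lattice versions of the log-gases of random matrix theory. Using the branching rule for Jack polynomials, Dimitrov and Knizel \cite{DK} extended them to measures on Gelfand--Tsetlin patterns, called \emph{discrete $\beta$-corners processes}. For $\beta=2$ these describe random lozenge tilings. This paper is about the top two levels of such a process, whose law we now recall.

Fix $\theta=\beta/2>0$ and integers $N\ge2$, $M_N\ge1$, and put $K_N=M_N+(N-1)\theta$. The top level consists of the points $\ell_i=\lambda_i+(N-i)\theta$, where $M_N\ge\lambda_1\ge\dots\ge\lambda_N\ge0$ are integers. Given a positive weight $w(x)=w(x;N)$ on $[0,K_N]$, its law is
\begin{equation}\label{top}
\P(\ell)\propto\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\Gamma(\ell_i-\ell_j+1-\theta)}\prod_{i=1}^Nw(\ell_i).
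\end{equation}
The bottom level consists of points $m_i\in S_i=\{\ell_{i+1}+\theta,\ell_{i+1}+\theta+1,\dots,\ell_i\}$, $1\le i\le N-1$, with conditional law
\begin{equation}\label{kernel}
\P(m\mid\ell)\propto\prod_{i<j}(m_i-m_j)\prod_{i=1}^{N-1}\rho_i(m_i),\qquad
\rho_i(x)=\prod_{j>i}\frac{\Gamma(x-\ell_j)}{\Gamma(x-\ell_j+1-\theta)}\prod_{j\le i}\frac{\Gamma(\ell_j-x+\theta)}{\Gamma(\ell_j-x+1)}.
\end{equation}
We study the statistic
\[
\Delta_N(f)=\sum_{i=1}^Nf(\ell_i/N)-\sum_{i=1}^{N-1}f(m_i/N)
\]
under the two centerings
\[
\cL^m_f=\sqrt N\big(\Delta_N(f)-\E\Delta_N(f)\big),\qquad \cL^c_f=\sqrt N\big(\Delta_N(f)-\E[\Delta_N(f)\mid\ell]\big).
\]

The main result of \cite{DK}, Theorem 1.1 there, says that $\cL^m_f$ is asymptotically Gaussian and independent of the linear statistics of the top level. It requires $f$ and the ratio $w(x)/w(x-1)$ to be analytic, the equilibrium measure to be off-critical with one band, and a condition at the two endpoints. These hypotheses are needed to solve the two-level loop equations on which the proof rests.

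The same statistic was studied in the continuous setting by Erd\H os and Schr\"oder \cite{ES} for Wigner matrices, and by Gorin and Zhang \cite{GZ} for the $\beta$-Jacobi corners process. In the discrete setting, the closest later work is that of Gorin and Huang \cite{GoH}. Their dynamical loop equation gives, under technical assumptions, Gaussian fluctuations of analytic observables for one step from a deterministic configuration, for a class of transitions that contains \eqref{kernel}. Global fluctuations of Jack-deformed models were also obtained in \cite{Hu,DK2}. For the single level \eqref{top}, the theory for analytic weights and off-critical measures with several bands is developed in \cite{BGG,GuH,BoGG}.

Our goal is to determine which of the hypotheses of \cite{DK} are needed. It turns out that none of the conditions on the equilibrium measure are, and that analyticity can be replaced by mild regularity. On the other hand, the natural guess that the theorem holds whenever the limiting variance is finite is false.

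\subsection{Main results}

Let $\mu_N=N^{-1}\sum_i\delta_{\ell_i/N}$. We use two assumptions.

\medskip\noindent{\bf Assumption 1.} There is a constant $K\ge1$ with $M_N/N+\theta\le K$, and $\mu_N$ converges weakly in probability to a deterministic measure $\mu$.

\medskip
Put $W(x)=\log\big(w(x)/w(x-1)\big)$ and
\[
\cV_N=\sum_k\operatorname{osc}\big(W;[k,k+3]\big),
\]
where the sum is over integers $k$ with $[k,k+3]\subset[\log N,K_N-\log N]$.

\medskip\noindent{\bf Assumption 2.} The top level has law \eqref{top}. Either $\theta$ is rational, in which case $w$ is arbitrary and we set $\kappa=0$, or $\cV_N\le N^{\kappa+o(1)}$ for some $\kappa\in[0,1/2)$.

\medskip
For $w(x)=e^{-NV(x/N)}$, Assumption 2 holds with $\kappa=0$ if $V'$ has bounded variation, and with $\kappa=1-\gamma$ if $V\in C^{1+\gamma}$, $\gamma\in(1/2,1)$. Assumptions 1--3 of \cite{DK} imply our two assumptions with $\kappa=0$; see Proposition \ref{compare}.

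Let $\mathcal P$ be the weakly compact set of probability measures on $[0,K]$ with density at most $\theta^{-1}$. It contains $\mu$. For $\nu\in\mathcal P$ we let $G_\nu(z)=\int(z-x)^{-1}\nu(dx)$. By Lemma \ref{herglotz} there are a real number $b_\nu$ and a finite positive measure $\sigma_\nu$ on $[0,K]$ such that
\begin{equation}\label{Fdef}
F_\nu(z):=\frac1{1-e^{-\theta G_\nu(z)}}=\frac z\theta+b_\nu+\int\frac{\sigma_\nu(dx)}{x-z}.
\end{equation}

We say that random vectors $\zeta_N$ \emph{converge conditionally} to a Gaussian vector $\xi$ if, for every polynomial $\Pi$,
\[
\E[\Pi(\zeta_N)\mid\ell]\to\E\,\Pi(\xi)\qquad\text{in $L^k$ for all $k\ge1$.}
\]
This implies convergence of moments, convergence in distribution, and asymptotic independence from the whole top level. Our main result is the following.

\begin{theorem}\label{main}
Suppose that Assumptions 1 and 2 hold, and let $f_1,\dots,f_n\in C^s([0,K])$ with $s>1+\frac1{2-2\kappa}$. For $\kappa=0$ this means $s>3/2$. Then $(\cL^m_{f_1},\dots,\cL^m_{f_n})$ converges conditionally to a centered Gaussian vector $\xi$ with
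\begin{equation}\label{cov}
\operatorname{Cov}(\xi_i,\xi_j)=\int f_i'(x)f_j'(x)\,\sigma_\mu(dx).
\end{equation}
\end{theorem}

\begin{remark}
Since $(e^{\theta G_\mu}-1)^{-1}=F_\mu-1$, the contour integral for the covariance in \cite{DK} equals \eqref{cov}. The centered linear statistics of the two levels differ by $N^{-1/2}\cL^m_f$. Hence Theorem \ref{main} and the single-level result \cite[Theorem 7.1]{BGG} together give all of \cite[Theorem 1.1]{DK}. With several bands the top level itself need not have Gaussian fluctuations \cite{BoGG}, but $\cL^m_f$ still does. In that case $\sigma_\mu$ has an atom of mass $1/(\theta|G_\mu'(x)|)$ at every zero $x$ of $G_\mu$ in a gap of the support of $\mu$.
\end{remark}

With conditional centering nothing is needed beyond a limit shape.

\begin{theorem}\label{quenched}
Let $\ell$ have any law, possibly deterministic, that satisfies Assumption 1, and let $m$ have conditional law \eqref{kernel}. Let $f_1,\dots,f_n$ be antiderivatives of bounded Borel functions $f_1',\dots,f_n'$ that are continuous at $\sigma_\mu$-almost every point; for instance, $f_i\in C^1$. Then $(\cL^c_{f_1},\dots,\cL^c_{f_n})$ converges conditionally to a centered Gaussian vector with covariance \eqref{cov}.
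\end{theorem}

The extra hypotheses in Theorem \ref{main} cannot be dropped.

\begin{theorem}\label{sharp}
Let $\theta$ be irrational.
\begin{enumerate}
\item[(a)] There are a Gaussian weight, satisfying Assumptions 1 and 2 with $\kappa=0$, and a function $f\in\bigcap_{s<3/2}C^s([0,K])$ such that the sequence $\cL^m_f$ is not tight.
\item[(b)] There are weights satisfying Assumption 1 for which $\cL^m_f$ is not tight for $f(x)=x$.
\end{enumerate}
\end{theorem}

The last result concerns Kerov's diagram \cite{Ke} of the two levels,
\[
\omega_N(x)=\sum_{i=1}^N|x-\ell_i/N|-\sum_{i=1}^{N-1}|x-m_i/N|.
\]
Let $B$ be a standard Brownian motion and set $\Xi(x)=B(\sigma_\mu[0,K])-2B(\sigma_\mu[0,x])$.

\begin{theorem}\label{donsker}
Suppose that Assumption 1 holds and that $\sigma_\mu$ has no atoms.
\begin{enumerate}
\item[(a)] For any law of $\ell$, the process $\sqrt N(\omega_N-\E[\omega_N\mid\ell])$ converges in distribution in $C[0,K]$ to $\Xi$.
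\item[(b)] Suppose also that Assumption 2 holds with $\kappa=0$, and that for some $\gamma\in(0,1)$ we have $\sigma_\mu(I)\le C|I|^\gamma$ for all intervals $I$ and $|\E\int g\,d(\mu_N-\mu)|\le CN^{-\gamma}$ for all $1$-Lipschitz $g$. Then $\sqrt N(\omega_N-\E\omega_N)$ has the same limit.
\end{enumerate}
\end{theorem}

The hypotheses of (b) hold in the setting of \cite[Theorem 1.1]{DK}.

\begin{remark}
We do not determine the optimal exponent in Theorem \ref{main} for rational $\theta$, nor what happens at $s=3/2$. For irrational $\theta$, Theorem \ref{sharp}(b) shows that some condition on $w$ is necessary, but we do not claim that Assumption 2 is the weakest one.
\end{remark}

\subsection{Methods}

The proof replaces the loop equations with three ingredients.

The first is a closed formula for all moments of $\prod_i(z-m_i)$ given $\ell$ (Proposition \ref{moments}). We derive it by the determinant argument used for averages of characteristic polynomials, as in \cite{BH}. The first moment is a special case of the coherence property of shifted Jack polynomials \cite{OO}. The formula yields Theorem \ref{quenched} for polynomial test functions, and it remains useful at mesoscopic distances from the real line.

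The second is that \eqref{kernel} satisfies the FKG inequality \cite{FKG}. This lets us pass from polynomials to rough functions. It also gives tightness, through the maximal inequality of Newman and Wright \cite{NW}.

The third is a concentration bound for the top level, which we use to compare the two centerings. The general energy estimate of \cite{BGG} bounds linear statistics by $\sqrt N\log N$, which is not enough, and the rigidity results of \cite{GuH} assume off-criticality. We prove what we need from the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL,HKS}. Baslingker, Krishnapur and Madiman \cite{BKM} applied that inequality to discrete ensembles with log-concave weights, taking midpoints of particle positions. We instead take midpoints of Young diagrams along a lattice direction in which the weight is nearly constant. Shifts of this kind are familiar from the theory of random surfaces \cite{Sh}.

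\subsection{Structure of the paper}

Section \ref{S2} contains the exact formula and the correlation inequalities. Section \ref{S3} proves Theorems \ref{quenched} and \ref{donsker}(a). Section \ref{S4}, which is independent of the previous two, proves the concentration bound. Section \ref{S5} proves Theorems \ref{main} and \ref{donsker}(b). Section \ref{S6} discusses examples and proves Theorem \ref{sharp}.

\subsection{Notation}

Constants $C,c>0$ may depend on $\theta$, $K$, the test functions and the exponents in use, but never on $N$. We write $\P_\ell,\E_\ell$ for the law \eqref{kernel} and its expectation, and $\|\cdot\|_k$ for the $L^k(\P)$ norm. Points of the upper half-plane $\H$ are written $z=x+\ii\eta$. The operator $P_\eta$ is convolution with the Poisson kernel $\pi^{-1}\eta/(x^2+\eta^2)$. The counting function of the top level is $H(x)=\#\{i:\ell_i\ge x\}$.

\section{The bottom level given the top level}\label{S2}

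Throughout this section $\ell$ is fixed.

\subsection{Preliminaries}

\begin{lemma}\label{herglotz}
For $\nu\in\mathcal P$ the function $F_\nu$ is holomorphic in $\C\setminus[0,K]$, maps $\H$ to $\H$, and has the form \eqref{Fdef} with $|b_\nu|\le C$ and $\sigma_\nu(\R)=\operatorname{Var}(\nu)/\theta-\theta/12$. If $\nu_n\to\nu$ weakly in $\mathcal P$, then $F_{\nu_n}\to F_\nu$ locally uniformly in $\C\setminus[0,K]$.
\end{lemma}

\begin{proof}
The density bound gives $\theta\Im G_\nu\in(-\pi,0)$ on $\H$, so $e^{-\theta G_\nu}$ and $F_\nu$ take values in $\H$ there. On $\R\setminus[0,K]$ the function $G_\nu$ is real and non-zero, so $F_\nu$ is real and finite. The Nevanlinna representation now gives \eqref{Fdef}. The constants are read off at infinity from $(1-e^{-u})^{-1}=u^{-1}+\frac12+\frac u{12}+O(u^3)$. The last claim follows from $G_{\nu_n}\to G_\nu$.
\end{proof}

Let $\nu_N\in\mathcal P$ have density $\theta^{-1}$ on $\bigcup_i[\ell_i/N,(\ell_i+\theta)/N]$. We write $G_N,F_N,\sigma_N$ for $G_{\nu_N},F_{\nu_N},\sigma_{\nu_N}$. Put
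\[
A(z)=\prod_{i=1}^N(z-\ell_i),\qquad B(z)=A(z-\theta),\qquad Q(z)=\prod_{i=1}^{N-1}(z-m_i).
\]
Then $e^{-\theta G_N(z)}=B(Nz)/A(Nz)$, so that $F_N(z)=A(Nz)/(A-B)(Nz)$.

Let $\chi_N$ be the indicator function of $[0,\ell_N/N]\cup\bigcup_{i<N}[m_i/N,\ell_i/N]$. For Lipschitz $f$ we have $\Delta_N(f)=f(0)+\int f'\chi_N$. Therefore
\begin{equation}\label{Xdef}
\cL^c_f=X_N(f'),\qquad\text{where}\quad X_N(g)=\sqrt N\int g(x)\big(\chi_N(x)-\E_\ell\chi_N(x)\big)\,dx.
\end{equation}
Our main observable is
\begin{equation}\label{Rdef}
R_N(z)=\frac{N\theta\,Q(Nz)}{(A-B)(Nz)}=\frac{\theta F_N(z)}z\,e^{\Phi_N(z)},\qquad\text{where}\quad\Phi_N(z)=\int\frac{\chi_N(x)\,dx}{z-x}.
\end{equation}
It is holomorphic outside $[0,K]$, including at infinity, where it equals $1$.

\subsection{An exact formula}

We write $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{proposition}\label{moments}
For distinct $z_1,\dots,z_k\in\C\setminus[0,K]$,
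\begin{equation}\label{exact}
\E_\ell\prod_{a=1}^kR_N(z_a)=\frac{(N\theta)^k}{(N\theta)_k}\sum_{e\in\{0,1\}^k}\prod_{a=1}^kF_N(z_a)^{e_a}\big(1-F_N(z_a)\big)^{1-e_a}\prod_{a<b}\Big(1+\frac{e_a-e_b}{N(z_a-z_b)}\Big).
\end{equation}
In particular, for $z\in\H$,
\begin{equation}\label{second}
\E_\ell R_N(z)=1,\qquad\E_\ell|R_N(z)-1|^2=\frac\theta{N\theta+1}\int\frac{\sigma_N(dy)}{|z-y|^2}\le\frac{|F_N(z)|}{N\eta}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kernel}, $A(x)\rho_i(x)=B(x+1)\rho_i(x+1)$ whenever $x,x+1\in S_i$. Moreover $A$ vanishes at the right end of $S_i$, and $B$ at the left end. Hence the polynomials
\[
\pi_r(x)=A(x)(x+1)^r-B(x)x^r,\qquad r\ge0,
\]
satisfy $\sum_{x\in S_i}\pi_r(x)\rho_i(x)=0$ for every $i$, since the sum telescopes. The polynomial $\pi_r$ has degree $N-1+r$ and leading coefficient $N\theta+r$.

Let $\mathsf V(y)=\det[y_a^{b-1}]$ be the Vandermonde determinant. For $y=(y_1,\dots,y_k)$ we have
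\[
\mathsf V(m)\mathsf V(y)\prod_aQ(y_a)=\mathsf V(m,y).
\]
By column operations, replace the last $k$ columns $x^{N-1+r}$ of the determinant on the right by $\pi_r(x)/(N\theta+r)$. Multiply by $\prod_i\rho_i(m_i)$ and sum over $m$, row by row. The result is block triangular, and its upper left block gives $\sum_m\mathsf V(m)\prod_i\rho_i(m_i)$. Thus
\[
\E_\ell\prod_aQ(y_a)=\frac{\det[\pi_{b-1}(y_a)]_{a,b=1}^k}{(N\theta)_k\,\mathsf V(y)}.
\]
Take $y_a=Nz_a$. Then $\pi_r(y_a)/(A-B)(y_a)=F_N(z_a)(y_a+1)^r+(1-F_N(z_a))y_a^r$. Expanding the determinant in its rows produces the ratios $\mathsf V(y+e)/\mathsf V(y)$, which gives \eqref{exact}.

For $k=1$ the right side of \eqref{exact} is $1$. For $k=2$ it is
\[
\frac{N\theta}{N\theta+1}\Big(1+\frac{F_N(z_1)-F_N(z_2)}{N(z_1-z_2)}\Big).
\]
Taking $z_1=z$, $z_2=\bar z$ and using \eqref{Fdef} gives \eqref{second}.
\end{proof}

\subsection{Correlation inequalities}

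\begin{lemma}\label{fkg}
\begin{enumerate}
\item[(a)] If $0\le g\le h$ are bounded and $k\ge2$, then $\E_\ell|X_N(g)|^k\le\E_\ell|X_N(h)|^k$.
\item[(b)] For $y<y'$ and $\eps>0$,
\[
\P_\ell\Big(\sup_{y\le x\le y'}|X_N(\one_{[y,x]})|>\eps\Big)\le2\eps^{-4}\,\E_\ell X_N(\one_{[y,y']})^4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The measure \eqref{kernel} is positive on the product of chains $S_1\times\dots\times S_{N-1}$. Its logarithm is a sum of one-variable terms and of the supermodular functions $\log(m_i-m_j)$. By the FKG inequality \cite{FKG}, two functions of $m$ that are both non-increasing, or both non-decreasing, are non-negatively correlated. For $g\ge0$ the variable $X_N(g)$ is centered and non-increasing in $m$.

(a) Let $X=X_N(g)$ and $X'=X_N(h-g)$. By convexity,
\[
\E_\ell|X+X'|^k\ge\E_\ell|X|^k+k\,\E_\ell\big[|X|^{k-2}X\cdot X'\big].
\]
The last term is non-negative by FKG.

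(b) We follow \cite{NW}. Take $y=x_0<\dots<x_n=y'$, put $Z_j=X_N(\one_{[y,x_j]})$, and let $\tau$ be the first $j$ with $Z_j>\eps$. By FKG,
\[
\E_\ell[Z_n-Z_\tau;\tau\le n]=\sum_{j<n}\E_\ell[Z_{j+1}-Z_j;\tau\le j]\ge0.
\]
So $\eps\,\P_\ell(\tau\le n)\le\E_\ell[Z_n;\tau\le n]$, and H\"older's inequality gives $\P_\ell(\tau\le n)\le\eps^{-4}\E_\ell Z_n^4$. The same argument applies to $-Z_j$. It remains to refine the partition.
\end{proof}

\section{Central limit theorem for a given top level}\label{S3}

\begin{proposition}\label{fixed}
Let the top levels be deterministic, with $\mu_N\to\mu$ along some sequence of $N\to\infty$, and write $\sigma=\sigma_\mu$. If $g_1,\dots,g_n$ are bounded, Borel and $\sigma$-almost everywhere continuous, then $(X_N(g_i))_{i\le n}$ converges in the sense of moments to a centered Gaussian vector with covariance $\int g_ig_j\,d\sigma$. If $\sigma$ has no atoms, then $x\mapsto X_N(\one_{[0,x]})$ converges in distribution in $C[0,K]$ to $x\mapsto B(\sigma[0,x])$.
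\end{proposition}

\begin{proof}
We proceed in four steps.

\step1 We show that the joint moments of the field $\sqrt N(R_N(z)-1)$ converge, uniformly in $|z|\ge2K$, to those of a centered Gaussian field with covariance $\int(x-z)^{-1}(x-z')^{-1}\sigma(dx)$.

Let $\gamma_N$ be independent of $m$, with $N\theta\gamma_N$ Gamma distributed with shape $N\theta$. Then $\E\gamma_N^k=(N\theta)_k/(N\theta)^k$, which cancels the prefactor in \eqref{exact}. Put $Z_N(z)=\sqrt N(\gamma_NR_N(z)-1)$. Let $\langle\cdot\rangle$ denote summation over $e$ against the product weights in \eqref{exact}; these weights sum to $1$ in each coordinate. Expand the product over $a<b$ as a sum over graphs. Inclusion--exclusion gives
\[
\E\prod_{a=1}^kZ_N(z_a)=\sum_{E}N^{k/2-|E|}\Big\langle\prod_{\{a,b\}\in E}\frac{e_a-e_b}{z_a-z_b}\Big\rangle,
\]
where $E$ ranges over the edge sets of graphs on $\{1,\dots,k\}$ without isolated vertices. We have $|E|\ge k/2$, with equality exactly for perfect matchings, and for these the bracket factorizes. Since $F_N\to F_\mu$, the sum converges to
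\[
\sum_{\text{perfect matchings}}\ \prod_{\{a,b\}}\mathcal C(z_a,z_b),\qquad\mathcal C(z,z')=\frac{F_\mu(z)-F_\mu(z')}{z-z'}=\frac1\theta+\int\frac{\sigma(dx)}{(x-z)(x-z')},
\]
uniformly for $z_a$ on the disjoint circles $|z_a|=K(1+a/k)$. Both sides are holomorphic in each variable outside $[0,K]$, including at infinity. By the maximum principle the convergence is uniform in $2K\le|z_a|\le\infty$. Finally, $Z_N(z)-Z_N(\infty)=\gamma_N\sqrt N(R_N(z)-1)$ and $\E\gamma_N^k\to1$, which proves the claim.

\step2 Suppose that the $g_i$ are polynomials. On the circle $|z|=20K$ we have $|\Phi_N|\le1/19$. By \eqref{Rdef} and \eqref{exact}, $R_N=e^{\Phi_N}/\E_\ell e^{\Phi_N}$. Hence $|R_N-1|\le1/2$ there, and $\Phi_N-\log R_N$ is deterministic. Since $R_N(\bar z)=\overline{R_N(z)}$, Step 1 bounds all absolute moments of $\sqrt N(R_N-1)$. It follows that
\[
X_N(g)=\frac{\sqrt N}{2\pi\ii}\oint g(z)\big(\Phi_N-\E_\ell\Phi_N\big)(z)\,dz=\frac1{2\pi\ii}\oint g(z)\sqrt N\big(R_N(z)-1\big)\,dz+O(N^{-1/2})
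\]
in every $L^k$. Step 1 and Cauchy's formula give the assertion for polynomials.

\step3 Let $g$ be bounded and $\sigma$-almost everywhere continuous, and let $\eps>0$. There are continuous functions $g^-\le g\le g^+$ on $[0,K]$ with $\int(g^+-g^-)^2d\sigma<\eps^2$, and by the Weierstrass theorem we may take them to be polynomials. Lemma \ref{fkg}(a) and Step 2 give, for even $k$,
\[
\limsup_N\|X_N(g)-X_N(g^-)\|_k\le\lim_N\|X_N(g^+-g^-)\|_k\le C\eps.
\]
Also $\int(g-g^-)^2d\sigma<\eps^2$. Letting $\eps\to0$ proves the first assertion.

\step4 Suppose that $\sigma$ has no atoms. Step 3 applies to indicators of intervals, so the finite-dimensional distributions converge. Divide $[0,K]$ into equal intervals $I_j=[y_j,y_{j+1}]$. By Lemma \ref{fkg}(b) and Step 3,
\[
\limsup_N\P_\ell\Big(\max_j\sup_{x\in I_j}|X_N(\one_{[y_j,x]})|>\eps\Big)\le6\eps^{-4}\sum_j\sigma(I_j)^2.
\]
The right side tends to $0$ with the mesh, which proves tightness.
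\end{proof}

\begin{proof}[Proof of Theorems \ref{quenched} and \ref{donsker}(a)]
Every sequence of top levels has a subsequence along which $\mu_N$ converges. So Proposition \ref{fixed} shows that $\E_\ell|X_N(1)|^k$ is bounded uniformly in $N$ and $\ell$. By Lemma \ref{fkg}(a) the same is true of $\E_\ell|X_N(g)|^k$ for any bounded $g$.

Proposition \ref{fixed} also shows that $\E_\ell\Pi(X_N(f_1'),\dots,X_N(f_n'))$ is close to its Gaussian value whenever $N$ is large and $\mu_N$ is close to $\mu$. By Assumption 1 it converges in probability, and hence in every $L^k$. In view of \eqref{Xdef} this proves Theorem \ref{quenched}.

The same reasoning applies to bounded continuous functionals on $C[0,K]$. For $x\in[0,K]$ we have
\begin{equation}\label{omega}
\omega_N(x)=x+\int_0^K\chi_N-2\int_0^x\chi_N,
\end{equation}
and Theorem \ref{donsker}(a) follows.
\end{proof}

\section{Concentration of the top level}\label{S4}

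In this section $\ell$ has law \eqref{top} and $M_N\le KN$. We prove the following auxiliary estimate.

\begin{proposition}\label{conc}
Let $T=1$ if $\theta$ is rational, and $T=(1+\cV_N)\log N$ otherwise. There is $C=C(\theta,K)$ such that for all real $x$ and $t$,
\[
\log\E\exp\big(t(H(x)-\E H(x))\big)\le C(t^2+T^2)\log N.
\]
\end{proposition}

Taking $t=\pm T$ gives $\P(|H(x)-\E H(x)|>CT\log N+u)\le2e^{-Tu}$. So under Assumption 2, for all $k\ge1$ and $\eps>0$,
\begin{equation}\label{rigid}
\varrho_k:=1+\sup_x\|H(x)-\E H(x)\|_k\le CN^{\kappa+\eps}.
\end{equation}

We use the following inequality, in which floors and ceilings act on each coordinate.

\begin{proposition}[{\cite[Theorem 1.4]{KL}, \cite[Theorem 1.2]{HKS}}]\label{PL}
Let $u_1,\dots,u_4:\Z^d\to[0,\infty)$ satisfy
\[
u_1(h)u_2(h')\le u_3\big(\lfloor\tfrac{h+h'}2\rfloor\big)\,u_4\big(\lceil\tfrac{h+h'}2\rceil\big)\qquad\text{for all }h,h'\in\Z^d.
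\]
Then $(\sum u_1)(\sum u_2)\le(\sum u_3)(\sum u_4)$.
\end{proposition}

\subsection{The measure in terms of boxes}

We call points of $\Z^2$ boxes and order them coordinatewise. Let $\Lambda=\{1,\dots,N\}\times\{1,\dots,M_N\}$. To a top level we associate the set $Y=\{(i,j):j\le\lambda_i\}$, where $\lambda_i=+\infty$ for $i\le0$ and $\lambda_i=-\infty$ for $i>N$. Let $Y_0$ be the set associated to $\lambda=0$. The sets $Y$ are exactly the lower sets of $\Z^2$ that agree with $Y_0$ outside $\Lambda$, and we call them \emph{diagrams}. The content of a box is $c(i,j)=j+(N-i)\theta$.

Let $U(\ell_i-\ell_j)$ be the logarithm of the pair factor in \eqref{top}. For $d\ge\theta$,
\[
\nabla U(d):=U(d+1)-U(d)=\log\frac{(d+1)(d+\theta)}{d(d+1-\theta)}=\int_0^\theta\Big(\frac1{d+u}+\frac1{d+1-u}\Big)du.
\]
We set $\nabla U(\infty)=0$. For $d\ge\theta+1$ put $J(d)=\nabla U(d-1)-\nabla U(d)$. The integral formula shows that
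\begin{equation}\label{Jbound}
\frac\theta{2d^2}\le J(d)\le\frac C{d^2}.
\end{equation}

Fix an integer cutoff $\mathsf R\ge N$. For $b=(i,j)$ and $b'=(i',j')$, let $J_{\mathsf R}(b,b')=J(c(b)-c(b'))$ if $0<i'-i\le\mathsf R$ and $j'<j$, and let $J_{\mathsf R}(b,b')=0$ otherwise. This function is invariant under translations of $\Z^2$. Define
\[
\mathcal E(Y)=\sum_{b,b'}J_{\mathsf R}(b,b')\big(\one\{b\in Y,\,b'\notin Y\}-\one\{b\in Y_0,\,b'\notin Y_0\}\big).
\]
Only pairs that meet $\Lambda$ contribute, so the sum converges absolutely.

\begin{lemma}\label{energy}
We have $\log\P(Y)=\log\P(Y_0)+\sum_{b\in Y\cap\Lambda}W(c(b))-\mathcal E(Y)$.
\end{lemma}

\begin{proof}
It suffices to compare the increments of both sides when $\lambda_i$ increases by one. The weight contributes $W(\ell_i+1)$, and $\ell_i+1$ is the content of the new box. For $1\le k\le\mathsf R$, the pairs formed by the new box with row $i+k$ increase $\mathcal E$ by
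\[
\sum_{r=1}^{\lambda_i-\lambda_{i+k}}J(\theta k+r)=\nabla U(\theta k)-\nabla U(\ell_i-\ell_{i+k}).
\]
Similarly, the pairs formed with row $i-k$ decrease $\mathcal E$ by $\nabla U(\theta k)-\nabla U(\ell_{i-k}-\ell_i-1)$. The terms $\nabla U(\theta k)$ cancel. What remains is minus the increment of $\sum_{j<j'}U(\ell_j-\ell_{j'})$.
\end{proof}

\subsection{Midpoints of diagrams}

Let $p,q$ be coprime positive integers such that $\delta=q-p\theta$ lies in $[0,2)$. We assume that either $\delta=0$ or $p\theta\ge\log N+3$. Translation by $v=(p,q)$ increases contents by $\delta$. Its orbits are the sets $\{(i,j):pj-qi=a\}=\{b_a+kv:k\in\Z\}$, indexed by $a\in\Z$. A diagram $Y$ is encoded by the integers $h_a=\max\{k:b_a+kv\in Y\}$. These do not depend on $Y$ unless the orbit meets $\Lambda$.

Let $Y,Y'$ be diagrams with codes $h,h'$ and counting functions $H,H'$. Let $Y^-$ and $Y^+$ be the sets with codes $\lfloor(h+h')/2\rfloor$ and $\lceil(h+h')/2\rceil$. Being a lower set is equivalent to a system of inequalities $h_{a'}\ge h_a+n$ with integer $n$, and these are preserved by both operations. Since $Y\cap Y'\subset Y^\pm\subset Y\cup Y'$, both $Y^\pm$ are diagrams. Put
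\[
\varphi=h-h',\qquad\|\varphi\|=\max_a|\varphi_a|,\qquad\cG=\sum_{a<a'}\frac{\lfloor(\varphi_a-\varphi_{a'})^2/4\rfloor}{(a-a')^2}.
\]

\begin{lemma}\label{midpoint}
With constants depending only on $\theta$,
\begin{gather}
\sup_x|H(x)-H'(x)|\le Cp\|\varphi\|,\label{mid1}\\
\log\frac{\P(Y^+)\P(Y^-)}{\P(Y)\P(Y')}\ge\frac{\theta p^2}2\,\cG-Cp\,\cV_N\|\varphi\|^2\,\one\{\delta\ne0\},\label{mid2}\\
\|\varphi\|\le C\big(n+\sqrt{n\cG}\big),\qquad\text{where }n=\log(pM_N+qN).\label{mid3}
\end{gather}
\end{lemma}

\begin{proof}
\step1 We prove \eqref{mid1}. Let $u=\|\varphi\|$. If $b\in Y$ then $b-uv\in Y'$. For $b=(i,\lambda_i)$ and $i>pu$ this gives $\ell_i\le\ell'_{i-pu}+u\delta$. The particles are at least $\theta$ apart, so $\ell_i\le\ell'_{i-j}$ for $j=pu+\lceil2u/\theta\rceil$ and $i>j$. Thus $H\le H'+j$, and \eqref{mid1} follows by symmetry.

\step2 We bound $\mathcal E(Y)+\mathcal E(Y')-\mathcal E(Y^+)-\mathcal E(Y^-)$ from below. Two boxes of one orbit are comparable, so they do not interact. For $a<a'$ and $r\in\Z$, consider the class of pairs $b=b_a+(k+r)v$, $b'=b_{a'}+kv$ with $k\in\Z$. All these pairs have the same value $\hat J$ of $J_{\mathsf R}(b,b')+J_{\mathsf R}(b',b)$, and at most one of the two summands is non-zero. Let $d=h_a-h_{a'}$. The class has $(d-r)_+$ pairs with $b\in Y$, $b'\notin Y$, and $(r-d)_+$ pairs with $b\notin Y$, $b'\in Y$.

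Define $d'$ and $d^\pm$ in the same way from $Y'$ and $Y^\pm$. Then $d^++d^-=d+d'$ and $|d^+-d^-|\le1$. It follows that the class contributes $\hat J\min(|r-d|,|r-d'|)$ if $r$ lies strictly between $d$ and $d'$, and $0$ otherwise.

Suppose that $r$ lies strictly between $d$ and $d'$. Then some pair of the class has $b$ but not $b'$ in one of the lower sets $Y,Y'$, and some pair has $b'$ but not $b$ in the other. So $b$ and $b'$ are incomparable. If they differ by $I\ge1$ rows and $I'\ge1$ columns, then
\[
a'-a=pI'+qI\ge p(I'+\theta I)=p\,|c(b)-c(b')|.
\]
By \eqref{Jbound}, $\hat J\ge\theta p^2/(2(a-a')^2)$ as soon as $\mathsf R\ge a'-a$. The sum of $\min(|r-d|,|r-d'|)$ over these $r$ is $\lfloor(d-d')^2/4\rfloor$, and $d-d'=\varphi_a-\varphi_{a'}$. By Lemma \ref{energy}, $\mathcal E$ does not depend on $\mathsf R$. Letting $\mathsf R\to\infty$, we obtain the lower bound $\theta p^2\cG/2$.

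\step3 We bound the contribution of $W$. On the orbit $a$, the symmetric difference $Y\triangle Y'\subset\Lambda$ consists of $|\varphi_a|$ consecutive boxes. The function $\one_Y+\one_{Y'}-\one_{Y^+}-\one_{Y^-}$ equals $-1$ on the first $\lfloor|\varphi_a|/2\rfloor$ of them, $1$ on the last $\lfloor|\varphi_a|/2\rfloor$, and $0$ elsewhere. By telescoping, the absolute value of the total contribution is at most
\[
\|\varphi\|\sum_{b\,:\,b,\,b+v\in Y\triangle Y'}|W(c(b)+\delta)-W(c(b))|.
\]
This vanishes if $\delta=0$, so assume that $p\theta\ge\log N+3$. If $b,b+v\in\Lambda$, then $c(b)\ge1+p\theta$ and $c(b)+\delta\le K_N-p\theta$. Hence, with $k=\lfloor c(b)\rfloor$, both contents lie in $[k,k+3]\subset[\log N,K_N-\log N]$.

Each row $i\in\{1,\dots,N\}$ has one box with content in $[k,k+1)$, and this box belongs to $Y$ exactly when $\ell_i\ge k$. So $Y\triangle Y'$ has $|H(k)-H'(k)|$ boxes with content in $[k,k+1)$. By \eqref{mid1} the total is at most $Cp\,\cV_N\|\varphi\|^2$. With Step 2 and Lemma \ref{energy}, this proves \eqref{mid2}.

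\step4 We prove \eqref{mid3}. Let $|\varphi_{a_0}|=\|\varphi\|$. Put $I_0=\{a_0\}$ and $I_k=a_0+[2^{k-1},2^k)\cap\Z$ for $k\ge1$. Let $\bar\varphi_k$ be the average of $\varphi$ over $I_k$, and let $\cG_k$ be the part of $\cG$ coming from $I_k\times I_{k+1}$. For integers $d$ we have $(|d|-1)_+^2\le4\lfloor d^2/4\rfloor$. So the Cauchy--Schwarz inequality gives $|\bar\varphi_k-\bar\varphi_{k+1}|\le1+C\sqrt{\cG_k}$. The function $\varphi$ is supported in an interval of length $pM_N+qN$, so $\bar\varphi_k=0$ for some $k\le Cn$. Summing over $k$ and using Cauchy--Schwarz again gives \eqref{mid3}.
\end{proof}

\subsection{Proof of Proposition \ref{conc}}

Since $0\le H\le N$, we may assume that $N$ is large and, for irrational $\theta$, that $\cV_N\le N$.

If $\theta$ is rational, write $\theta=q/p$ in lowest terms. Otherwise let $p$ be a prime in $[C_1T,2C_1T]$, where $C_1$ is a large constant, and let $q$ be one of $\lceil p\theta\rceil$, $\lceil p\theta\rceil+1$ that is not divisible by $p$. In both cases $p\le CT$, and for large $N$ we have $n\le4\log N$ in \eqref{mid3}.

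For $C_1$ large enough, \eqref{mid3} bounds the last term of \eqref{mid2} by $\frac{\theta p^2}4(\cG+\log N)$. By \eqref{mid1} and \eqref{mid3},
\[
|t|\,|H(x)-H'(x)|\le C|t|p\big(n+\sqrt{n\cG}\big)\le\frac{\theta p^2}4\cG+C(t^2+p^2)\log N.
\]
Consequently, for all diagrams $Y$ and $Y'$,
\[
\P(Y)e^{tH(x)}\cdot\P(Y')e^{-tH'(x)}\le e^{C(t^2+T^2)\log N}\,\P(Y^-)\P(Y^+).
\]
We apply Proposition \ref{PL} in the coordinates $h_a$ of the orbits that meet $\Lambda$, extending all functions by zero to vectors that do not encode a diagram. This gives
\[
\E e^{tH(x)}\,\E e^{-tH(x)}\le e^{C(t^2+T^2)\log N}.
\]
By Jensen's inequality $\E e^{-tH(x)}\ge e^{-t\E H(x)}$, and the proposition follows.\qed

\section{Proof of the main theorem}\label{S5}

Let $D_N(x)=\E_\ell\chi_N(x)-\E\chi_N(x)$. This function is supported in $[0,K]$, satisfies $|D_N|\le1$, and
\begin{equation}\label{split}
\cL^m_f=\cL^c_f+\sqrt N\int f'D_N.
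\end{equation}
We show that the last term is negligible. The only property of the top level that we use, apart from Assumption 1, is \eqref{rigid}.

\subsection{The conditional mean}

Let $\bar G$ and $\bar F$ be the functions $G_\nu$ and $F_\nu$ for $\nu=\E\nu_N\in\mathcal P$. Put $L=2K+4$.

\begin{lemma}\label{local}
For $z=x+\ii\eta\in\H$ and $k\ge1$,
\[
\|P_\eta D_N(x)\|_k\le C\varrho_k\frac{1+|\bar F(z)|}{N\eta},\qquad\text{and}\qquad\|P_\eta D_N(x)\|_k\le\frac{C\varrho_k}{N|z|}\quad\text{if }|z|\ge L.
\]
\end{lemma}

\begin{proof}
\step1 We have $\pi P_\eta\chi_N(x)=-\Im\Phi_N(z)$. By interlacing,
\[
\Im\Phi_N(z)-\arg z=\sum_{i<N}\arg(z-m_i/N)-\sum_{i\le N}\arg(z-\ell_i/N)\in(-\pi,0),
\]
while $\arg F_N(z)\in(0,\pi)$. So \eqref{Rdef} gives, with principal values of the argument,
\begin{equation}\label{argid}
\pi P_\eta\chi_N(x)=\arg F_N(z)-\arg z-\arg R_N(z).
\end{equation}
The inequality $|\arg R-\Im(R-1)|\le C|R-1|^2$ holds for every $R\in\C\setminus(-\infty,0]$. Since $\E_\ell R_N=1$, we obtain
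\begin{equation}\label{argbound}
\big|\pi\E_\ell P_\eta\chi_N(x)+\arg z-\arg F_N(z)\big|\le C\,\E_\ell|R_N(z)-1|^2.
\end{equation}
By \eqref{second} the right side is at most $C|F_N(z)|/(N\eta)$. If $|z|\ge L$, it is also at most $C/(N|z|^2)$.

\step2 Put $\zeta=\theta(1+|\bar F(z)|)\,|G_N(z)-\bar G(z)|$. From \eqref{Fdef},
\begin{equation}\label{ratio}
\bar F/F_N=1+(\bar F-1)\big(1-e^{-\theta(G_N-\bar G)}\big).
\end{equation}
If $\zeta\le1/10$, then $|\bar F/F_N-1|\le2\zeta$, so $|F_N|\le2|\bar F|$ and $|\arg F_N-\arg\bar F|\le C\zeta$. Consider
\[
\Theta=\pi\E_\ell P_\eta\chi_N(x)+\arg z-\arg\bar F(z).
\]
We always have $|\Theta|\le2\pi$. Treating the cases $\zeta\le1/10$ and $\zeta>1/10$ separately, we get from \eqref{argbound} that
\[
|\Theta|\le C\zeta+\frac{C|\bar F(z)|}{N\eta},\qquad\text{and}\qquad|\Theta|\le C\zeta+\frac C{N|z|^2}\quad\text{if }|z|\ge L.
\]
Note that $\pi P_\eta D_N(x)=\Theta-\E\Theta$.

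\step3 It remains to estimate $\zeta$. Let $\psi(y)=\theta^{-1}\int_y^{y+\theta/N}(z-u)^{-1}du$. Then
\[
G_N(z)=\sum_i\psi(\ell_i/N)=N\psi(0)+\int_0^{K_N/N}\psi'(y)H(Ny)\,dy.
\]
By Minkowski's inequality,
\[
\|G_N(z)-\bar G(z)\|_k\le\frac{\varrho_k}N\int_0^K\frac{du}{|z-u|^2}.
\]
The integral is at most $\pi/\eta$. For $|z|\ge L$ it is at most $C|z|^{-2}$, and there $|\bar F(z)|\le C|z|$ by Lemma \ref{herglotz}. This proves both bounds.
\end{proof}

\begin{lemma}\label{scales}
Let $g$ be bounded and supported in $[-1,K+1]$, and let $\eta_0\in(0,1)$. Then
\[
\Big\|\int gD_N\Big\|_k\le\int_0^K|g-P_{2\eta_0}g|+\frac{C\varrho_k}N\bigg(\|g\|_\infty+\iint_{|z|\le L,\ \eta\ge\eta_0}|\partial_\eta P_\eta g(x)|\,\frac{1+|\bar F(z)|}\eta\,dx\,d\eta\bigg).
\]
\end{lemma}

\begin{proof}
By the semigroup property, $\int(P_{2\eta}g)D_N$ has $\eta$-derivative $2\int(\partial_\eta P_\eta g)(P_\eta D_N)$, and it tends to $0$ as $\eta\to\infty$. Hence
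\[
\int gD_N=\int(g-P_{2\eta_0}g)D_N-2\int_{\eta_0}^\infty\int_\R\partial_\eta P_\eta g(x)\,P_\eta D_N(x)\,dx\,d\eta.
\]
Apply Minkowski's inequality and Lemma \ref{local}. For $|z|\ge L$ use also $|\partial_\eta P_\eta g(x)|\le C\|g\|_\infty|z|^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $\alpha<\min(s-1,1)$ with $\alpha(1-\kappa)>1/2$. Extend $f_i'$ to an $\alpha$-H\"older function $g$ supported in $[-1,K+1]$. Then $|g-P_\eta g|\le C\eta^\alpha$ and $|\partial_\eta P_\eta g|\le C\eta^{\alpha-1}$. By Lemma \ref{herglotz},
\[
\int_{-L}^L\big(1+|\bar F(x+\ii\eta)|\big)\,dx\le C\log(2+1/\eta)\qquad\text{for }\eta\le L.
\]
Take $\eta_0=N^{\kappa-1}$ in Lemma \ref{scales}. With \eqref{rigid} we get
\[
\Big\|\int gD_N\Big\|_k\le C\eta_0^\alpha+CN^{\kappa+\eps-1}\eta_0^{\alpha-1}\log N\le CN^{-\alpha(1-\kappa)+2\eps}.
\]
For small $\eps$ this is $o(N^{-1/2})$. So the last term in \eqref{split}, which is a function of $\ell$, tends to $0$ in every $L^k$. The theorem now follows from Theorem \ref{quenched}.\qed

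\subsection{Proof of Theorem \ref{donsker}(b)}

By part (a) and \eqref{omega}, it suffices to show that $\sqrt N\sup_{y\in[0,K]}|\int_0^yD_N|\to0$ in probability.

We first bound $\bar F$. The hypotheses give $|F_\mu(z)|\le C\eta^{\gamma-1}$ for $|z|\le L+1$, and $|\bar G-G_\mu|\le CN^{-\gamma}\eta^{-2}$. Let $\eta_1=N^{-\gamma/4}$. At height $\eta_1$ and for $|x|\le L$, the quantity $(1+|F_\mu|)|\bar G-G_\mu|$ tends to $0$ uniformly. The identity \eqref{ratio}, applied to the pair $F_\mu,\bar F$, then shows that $|\bar F(x+\ii\eta_1)|\le C\eta_1^{\gamma-1}$.

The Schwarz--Pick lemma gives $|\bar F'|\le|\bar F|/\eta$ on $\H$. Therefore $|\bar F(x+\ii\eta)|\le C\eta_1^\gamma/\eta$ for $|x|\le L$ and $\eta\le\eta_1$. For $\eta\ge\eta_1$ and $|z|\le L$ we have $|\bar F|\le C/\eta_1$ by Lemma \ref{herglotz}. With $a=\gamma^2/8$ and $\eta_0=N^{-1/2-a}$, we conclude that
\[
|\bar F(z)|\le CN^{1/2-a}\qquad\text{for }|z|\le L,\ \eta\ge\eta_0.
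\]

Now let $g=\one_{[0,y]}$. Then $\int_0^K|g-P_{2\eta_0}g|\le C\eta_0\log N$ and $|\partial_\eta P_\eta g(x)|\le|z|^{-1}+|z-y|^{-1}$. Lemma \ref{scales} and \eqref{rigid} give $\|\int_0^yD_N\|_k\le CN^{-1/2-a/2}$ for every $k$, uniformly in $y$. Since $y\mapsto\int_0^yD_N$ is $1$-Lipschitz, a union bound over $y\in N^{-1}\Z\cap[0,K]$, with $k$ large, completes the proof.\qed

\section{Examples and counterexamples}\label{S6}

\subsection{The analytic setting}

We recall Assumptions 1--3 of \cite[Section 3.1]{DK}. The first is $M_N=\mathtt MN+O(1)$. The second is $w(x)=e^{-NV_N(x/N)}$, where $V_N=V+O(N^{-1}\log N)$ and $V'$ has at most logarithmic singularities at the ends of $[0,\mathtt M+\theta]$. The third is $w(x)/w(x-1)=\Phi_N^+(x)/\Phi_N^-(x)$, where the holomorphic functions $\Phi_N^\pm(Nz)$ converge, uniformly near $[0,\mathtt M+\theta]$, to functions $\Phi^\pm$ that are positive on $(0,\mathtt M+\theta)$.

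Under the first two, \cite[Theorem 5.3 and Corollary 5.7]{BGG} show that our Assumption 1 holds, with $\mu$ the equilibrium measure, and that for compactly supported Lipschitz $g$,
\begin{equation}\label{apriori}
\E\Big|\int g\,d(\mu_N-\mu)\Big|\le C\frac{\log N}{\sqrt N}\|g\|_{1/2}+\frac{C\|g\|_{\rm Lip}}{N^3},\qquad\|g\|_{1/2}^2=\iint\frac{(g(x)-g(y))^2}{(x-y)^2}\,dx\,dy.
\end{equation}
The tail bound that gives \eqref{apriori} is also recalled in \cite[Appendix A]{DK}.

\begin{proposition}\label{compare}
Assumptions 1--3 of \cite{DK} imply $\cV_N=O(\log N)$. Assumptions 1--5 of \cite{DK} imply the hypotheses of Theorem \ref{donsker}(b).
\end{proposition}

\begin{proof}
The second assumption gives $|W|\le C\log N$ on $[\log N,K_N-\log N]$. By Hurwitz's theorem, near $[0,\mathtt M+\theta]$ each $\Phi_N^\pm(Nz)$ is a monic polynomial of bounded degree times a holomorphic function with a uniformly convergent, non-vanishing limit. So $W(Nx)=\log|r_N(x)|+u_N(x)$, where $r_N$ is rational of bounded degree, and $u_N$ and $u_N'$ are uniformly bounded. The function $\log|r_N|$ has a bounded number of intervals of monotonicity. Hence the total variation of $W$ on $[\log N,K_N-\log N]$ is $O(\log N)$, and so is $\cV_N$.

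For the second claim, put $R_\mu=\Phi^-e^{-\theta G_\mu}+\Phi^+e^{\theta G_\mu}$. Then
\[
F_\mu=\frac{\Phi^--\Phi^+e^{\theta G_\mu}}{\Phi^++\Phi^--R_\mu}.
\]
By \cite[Section 3.1]{DK}, under Assumptions 1--5 the functions $R_\mu$ and $(R_\mu-2\Phi^+e^{\theta G_\mu})^2$ are analytic near $[0,\mathtt M+\theta]$, and the denominator does not vanish there. So $F_\mu$ is bounded near the interval, and $\sigma_\mu$ has a bounded density. The required rate of convergence follows from \eqref{apriori}.
\end{proof}

\subsection{Several levels}

The rows of a discrete $\beta$-corners process form a Markov chain with transitions \eqref{kernel}. Consider finitely many distinct levels, each of which satisfies Assumption 1 and \eqref{rigid}. Theorem \ref{main} applies to each of them together with the level below it. Since the convergence is conditional on the upper level of each pair, conditioning successively shows that the limits are independent. This covers any fixed number of consecutive top levels, because their counting functions differ by $O(1)$.

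It also covers arbitrary macroscopic levels of the $\beta$-Krawtchouk corners process \cite{DK2}. There each level has the form \eqref{top} with $W(x)=\log((K_N-x+1)/x)$, so that $\cV_N=O(\log N)$. Likewise it covers the sections of the hexagon considered in \cite[Section 6]{DK}, where only one section at a time was accessible.

\subsection{Proof of Theorem \ref{sharp}}

Both parts use the fact that, for irrational $\theta$, the lattices $\Z+(N-i)\theta$ are pairwise disjoint.

\begin{proof}[Proof of (b)]
Let $M_N=N$ and $k=\lfloor N^{3/4}\rfloor$. Put $w((N-i)\theta)=1$ and $w(k+(N-i)\theta)=t_i$, and let $w$ be very small at all other lattice points. The measure \eqref{top} then concentrates on the partitions $\lambda^{(j)}=(k^j,0^{N-j})$, and $t_j$ sets the ratio $\P(\lambda^{(j)})/\P(\lambda^{(j-1)})$. So we can arrange that $\lambda^{(0)}$ and $\lambda^{(N)}$ each have probability $1/2-o(1)$. Assumption 1 holds with $\mu$ uniform on $[0,\theta]$. In both configurations $m_i=\ell_i$, so for $f(x)=x$ the statistic $\Delta_N(f)$ equals $0$ and $k/N$, respectively. Since $k/\sqrt N\to\infty$, the sequence $\cL^m_f$ is not tight.
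\end{proof}

\begin{proof}[Proof of (a)]
Let $D$ be a large integer, $M_N=2DN$ and $w(x)=\exp(-(x-DN)^2/(2\theta N))$. Then $\cV_N=O(1)$. The equilibrium measure $\mu$ is the semicircle law on $[D-2\theta,D+2\theta]$, whose density is less than $\theta^{-1}$. We will build test functions that detect a shift of the whole configuration by one lattice step.

\step1 We show that the shift changes probabilities by a bounded factor. By \cite[Theorem 10.1]{BGG}, the ensemble with a Gaussian weight on the unbounded lattices has all its particles within $O(N)$ of the center, with probability tending to $1$. Our measure is a conditioned version of that ensemble, so $\P(\lambda_N>0,\ \lambda_1<M_N)\to1$ for large $D$; compare \cite[Section 6.2.3]{DK}.

Let $S=N^{-1}\sum_i(\ell_i-DN)$. Shifting all $\ell_i$ and $m_i$ by $\pm1$ multiplies the probability by $e^{\mp S/\theta-1/(2\theta)}$, provided that the shifted configuration is admissible. The downward shift gives $\E[e^{S/\theta-1/(2\theta)};\lambda_N>0]\le1$. By Markov's inequality, with probability at least $3/4-o(1)$ the upward shift is admissible and
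\begin{equation}\label{shift}
\P(\ell+1,m+1)\ge c_1\P(\ell,m),\qquad c_1=e^{-1/\theta}/4.
\end{equation}

\step2 We find many labels $i$ for which $\ell_i$ and $m_i$ are localized. Fix a small $\eps>0$, and put $n=\lfloor N^\eps\rfloor$, $\rho=\log^3N$ and $\bar H=\E H$. Let $\Omega$ be the event that $|H(kn)-\bar H(kn)|\le\rho$ for all $k\in\Z$. By Proposition \ref{conc}, $\P(\Omega)\to1$.

Consider the blocks $B_k=[kn,(k+1)n)$ contained in $N[D-3\theta/2,D+3\theta/2]$. Call $B_k$ \emph{sparse} if $\bar H(kn)-\bar H((k+1)n)<3\rho$, and let $u$ be the number of sparse blocks. Let $g$ be the sum of the tent functions of height $1$ over the intervals $N^{-1}B_k$ with $B_k$ sparse. Non-negative functions with disjoint supports have non-positive $H^{1/2}$ inner products, so $\|g\|_{1/2}^2\le Cu$. The density of $\mu$ is bounded below on the support of $g$, so \eqref{apriori} gives
\[
cnu-3\rho u\le C\sqrt{Nu}\,\log N+C.
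\]
Therefore $u=o(N/n)$.

Let $J_0=[D-\theta,D+\theta]$. Call $k$ \emph{good} if $B_k\subset NJ_0$ and neither $B_{k-1}$ nor $B_{k+1}$ is sparse. The good blocks cover $NJ_0$ up to a set of length $o(N)$. Let $I$ be the set of $i\in\{1,\dots,N-1\}$ such that
\[
\bar H((k+1)n)-\rho\le i\le\bar H(kn)+\rho
\]
for some good $k$. For $i\in I$ choose such a $k$ and put $y_i=kn$. On $\Omega$ we have $H((k-1)n)\ge i+1$ and $H((k+2)n)<i$. Hence
\begin{equation}\label{window}
y_i-n\le m_i\le\ell_i<y_i+2n\qquad\text{for }i\in I.
\end{equation}
Also on $\Omega$, the interval $[0,\ell_N]$ meets no good block, and $[m_i,\ell_i]$ can meet one only if $i\in I$. Thus $\sum_{i\in I}(\ell_i-m_i)\ge N\int_{J_0}\chi_N-o(N)$.

By \eqref{argid} and \eqref{second}, $\pi P_\eta\chi_N(x)\to\arg F_\mu(z)-\arg z$ in probability for each $z\in\H$. So on $(0,K)$ the functions $\chi_N$ converge weakly, in probability, to $\pi^{-1}\arg F_\mu(x+\ii0)$. This limit is positive on $J_0$, because the density of $\mu$ lies in $(0,\theta^{-1})$ there. Hence, with probability tending to $1$,
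\begin{equation}\label{mass}
\sum_{i\in I}(\ell_i-m_i)\ge cN.
\end{equation}

\step3 We construct the test functions. Let $d$ be the minimum of $\operatorname{dist}(j\theta,\Z)$ over $1\le j\le12n/\theta$. If $Q_0$ is a denominator of the continued fraction of $\theta$, then $\operatorname{dist}(j\theta,\Z)\ge1/(2Q_0)$ for $1\le j<Q_0$. So $d\ge c/n$ for infinitely many $N$, and we restrict to these.

For $i\in I$ let $\Sigma_i=\{x\in\Z+(N-i)\theta:|x-y_i|\le3n\}$. The particles of each level are at least $\theta$ apart. Together with \eqref{window}, this shows the following on $\Omega$. If $j\ne i$, and one of $\ell_j,\ell_j+1,m_j,m_j+1$ or a point of $\Sigma_j$ is within distance $1$ of $\Sigma_i$, then $|i-j|\le12n/\theta$. Hence all these points are at distance at least $d$ from $\Sigma_i$. In particular, the deterministic sets $\Sigma_i$ are $d$-separated.

Using bumps of radius $d/3$ centered at the points of $\bigcup_i\Sigma_i$, choose a smooth function $f_N$ with
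\[
f_N(x/N)=(x-y_i)^2/n^2\quad\text{for }x\in\Sigma_i,\qquad\|f_N\|_{C^s}\le C(Nn)^s\quad\text{for }1<s<2.
\]
On $\Omega$, the labels outside $I$ contribute nothing to $\Delta_N(f_N)$, either before or after the upward shift. So the shift increases $\Delta_N(f_N)$ by exactly $2n^{-2}\sum_{i\in I}(\ell_i-m_i)$.

For large $N$, the event $\Omega$ and the bounds \eqref{shift} and \eqref{mass} hold together with probability at least $1/2$. For each such configuration, either it or its shift has $|\Delta_N(f_N)-\E\Delta_N(f_N)|\ge cN/n^2$. Therefore, with $c_0=c_1/4$,
\begin{equation}\label{lower}
\P\Big(|\cL^m_{f_N}|\ge cN^{3/2-s}n^{-2-s}\|f_N\|_{C^s}\Big)\ge c_0.
\end{equation}

\step4 Suppose that $\cL^m_f$ is tight for every $f$ in the Fr\'echet space $\mathcal F=\bigcap_{s<3/2}C^s([0,K])$. The closed sets
\[
\Big\{f\in\mathcal F:\sup_N\P(|\cL^m_f|>t)\le c_0/3\Big\},\qquad t=1,2,\dots,
\]
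then cover $\mathcal F$. By Baire's theorem one of them has an interior point. Taking differences, we find $s\in(1,3/2)$ and $C$ such that $\P(|\cL^m_f|>C\|f\|_{C^s})\le2c_0/3$ for all $N$ and all $f\in\mathcal F$. This contradicts \eqref{lower} once $\eps$ is so small that $3/2-s>(2+s)\eps$.
\end{proof}

\end{document}
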